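\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}

\title{Disc Coverings and Generalized Sum-Product Phenomena}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jing, Roy, and Tran showed that a real or complex polynomial $P(x,y)$ involving both variables satisfies $|P(A,A)|\geq\alpha|A|^{5/4}$ for all finite $A$, with $\alpha=\alpha(\deg P)>0$, unless it has the form $f(\gamma u(x)+\delta u(y))$ or $f(u^k(x)u^l(y))$. They also obtained two sum-product theorems for pairs of polynomials. We give a short proof of all three results at full strength. It uses no Elekes--R\'onyai theorem, no incidence theorem, and no model theory. The only results quoted are B\'ezout's inequality and the Schwartz--Zippel lemma.
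\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a field, and let $P(x,y)\in K[x,y]$ involve both of its variables. Given finite $A,B\subseteq K$, write
\[
P(A,B)=\{P(a,b):a\in A,\ b\in B\}.
\]
Call $P$ {\bf symmetrically nonexpanding} over $K$ if, for every $\varepsilon>0$, the inequality $|P(A,A)|<|A|^{1+\varepsilon}$ is satisfied by arbitrarily large finite sets $A\subseteq K$. Over $\RR$ and $\CC$, the Elekes--R\'onyai theorem \cite{ER} forces such a polynomial to be of the form $f(u(x)+v(y))$ or $f(u(x)v(y))$. The example $x+y^2$ of Elekes, Nathanson, and Ruzsa \cite{ENR} shows that having one of these forms is not enough, and de Zeeuw \cite{survey} asked for the correct condition. Jing, Roy, and Tran \cite{JRT} found it. In the statements below, $f,g,u,v$ stand for nonconstant polynomials in $K[t]$.

\begin{theorem}\label{thm:one}
Let $K$ be $\RR$ or $\CC$, and let $P\in K[x,y]$ involve both variables. For a suitable $\alpha>0$ depending only on $\deg P$, precisely one of the following is true.
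\begin{enumerate}[{\rm (i)}]
\item $|P(A,A)|\geq\alpha|A|^{5/4}$ for every finite $A\subseteq K$.
\item $P=f(\gamma u(x)+\delta u(y))$ for some $f,u$ and nonzero $\gamma,\delta\in K$.
\item $P=f(u^k(x)u^l(y))$ for some $f,u$ and positive integers $k,l$.
\end{enumerate}
The symmetrically nonexpanding polynomials are those in {\rm (ii)} and {\rm (iii)}.
\end{theorem}

Behind this classification is a result about two polynomials. It extends the sum-product theorem of Erd\H os and Szemer\'edi \cite{ES}, with the exponent of Elekes \cite{Elekes}, and a theorem of Shen \cite{Shen} in which one of the polynomials is $x+y$.

\begin{theorem}\label{thm:pair}
Let $K$ be $\RR$ or $\CC$, and let each of $P,Q\in K[x,y]$ involve both variables. For a suitable $\alpha>0$ depending only on $\deg P$ and $\deg Q$, precisely one of the following is true.
\begin{enumerate}[{\rm (i)}]
\item $\max\{|P(A,B)|,|Q(A,B)|\}\geq\alpha n^{5/4}$ whenever $A,B\subseteq K$ both have $n$ elements.
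\item $P=f(\gamma_1u(x)+\delta_1v(y))$ and $Q=g(\gamma_2u(x)+\delta_2v(y))$ for some $f,g,u,v$ and nonzero $\gamma_i,\delta_i\in K$.
\item $P=f(u^{k_1}(x)v^{l_1}(y))$ and $Q=g(u^{k_2}(x)v^{l_2}(y))$ for some $f,g,u,v$ and positive integers $k_i,l_i$.
\end{enumerate}
\end{theorem}

The third result of \cite{JRT} is the symmetric version.

\begin{theorem}\label{thm:sym}
Theorem~\ref{thm:pair} remains true, with the same $\alpha$, if one requires $B=A$ in {\rm (i)} and $v=u$ in {\rm (ii)} and {\rm (iii)}.
\end{theorem}

We know of two earlier proofs. The original one starts from the quantitative Elekes--R\'onyai theorem of Raz, Sharir, and Solymosi \cite{RSS} and its complex analogue. It then applies a Szemer\'edi--Trotter type bound and studies the degenerate families of curves by o-minimal methods. Sun \cite{Sun} gave a second proof over $\RR$, which replaces o-minimality with a variant of the main estimate of \cite{ENR}. It too needs both a quantitative Elekes--R\'onyai theorem and an incidence bound for curves. The proof given here needs neither.

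Our argument has two steps, both concerning the map
\begin{equation}\label{eq:Phi}
\Phi(x,x',y,z)=\big(P(x,y),\,P(x',y),\,Q(x,z),\,Q(x',z)\big).
\end{equation}
First, if the Jacobian determinant of $\Phi$ is not identically zero, we count the points of $A\times A\times B\times B$ at which the first two coordinates of $\Phi$ are close and the last two are close. This gives the exponent $5/4$. Second, if the determinant is identically zero, then $\partial_1P/\partial_2P=r(x)/s(y)$ for rational functions $r$ and $s$. The operator $r(x)^{-1}\partial_1$ then acts on a space of polynomials containing $P$, where it is either nilpotent or diagonalizable. These two cases are the additive and the multiplicative forms.

The first step is modelled on Solymosi's nearest-neighbour proof of the bound $5/4$ for sums and products in $\CC$ \cite{Solymosi}, which treats the affine maps $t+b$ and $bt$. Counting close pairs also underlies the work of Solymosi and de Zeeuw \cite{SdZ} and of Solymosi and Zahl \cite{SZ}. What we add is a notion of closeness that behaves well under all complex polynomials of bounded degree. The separation of variables in the second step is the familiar derivative test; see \cite{ER} and \cite[Section~2.2]{survey}. For $Q=P$, Tao \cite{Tao} used the map \eqref{eq:Phi} and obtained the two special forms from its degeneracy by complex analysis. Linear algebra takes the place of that analysis here. The idea of pairing $P(x,y)$ with $P(y,x)$, and the examples of Section~\ref{sec:examples}, come from \cite{JRT}.

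Section~\ref{sec:prelim} develops the notion of closeness, and Section~\ref{sec:examples} shows that the alternatives in the theorems exclude one another. The two steps are carried out in Section~\ref{sec:main}. Section~\ref{sec:rest} treats the symmetric statements and other fields.

\subsection*{Notation and conventions}
From now on $K$ has characteristic $0$, the polynomials $P,Q\in K[x,y]$ each involve both variables, and $d=\max\{\deg P,\deg Q\}$. Constants implied by $\ll$ and $\gg$ depend only on $d$. We write $\partial_1,\partial_2$ for the two partial derivatives, and put
\[
R_P=\partial_1P/\partial_2P,\qquad \hat P(x,y)=P(y,x).
\]
For nonzero $r,s\in K(t)$, the notation $r\sim s$ means that $r/s$ is constant. Discs in $\CC$ are closed and may have radius $0$. The disc $\lambda D$ has the same centre as $D$ and $\lambda$ times its radius.

\section{Preliminaries on polynomials and discs}\label{sec:prelim}

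These are the two results we quote.

\begin{fact}\label{fact}
\leavevmode
\begin{enumerate}[{\rm (i)}]
\item (Schwartz--Zippel \cite{Schwartz}) A nonzero polynomial of degree at most $e$ in four variables has at most $en^3$ zeros in a product of four $n$-element sets.
\item (B\'ezout \cite[Example~12.3.1]{Fulton}) Four polynomial equations of degree at most $d$ have at most $d^4$ isolated solutions in $\CC^4$. In particular, they have at most $d^4$ solutions at which their Jacobian determinant is nonzero.
\end{enumerate}
\end{fact}

To decide when two points of a finite set are close, we use a standard greedy clustering.

\begin{lemma}\label{lem:greedy}
Let $X\subseteq\CC$ be finite and nonempty, and let $m$ be a positive integer. Using at most $m$ discs in all, one can assign to each $z\in X$ a disc $D_z\ni z$, of radius $\rho_z$, so that the set
\[
H(X)=\big\{(z,z')\in X^2:\ |z-z'|\leq 2\cdot5^d\min\{\rho_z,\rho_{z'}\}\big\}
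\]
satisfies $|H(X)|\ll|X|(|X|/m+1)$.
\end{lemma}

\begin{proof}
Put $h=\lfloor|X|/m\rfloor+2$. As long as at least $h$ points are unassigned, take a smallest disc containing at least $h$ of them, and assign it to exactly $h$ of the unassigned points it contains. In a last round, assign to any leftover points a disc of positive radius containing them. There are $\lceil|X|/h\rceil\leq m$ rounds, and all radii are positive because $h\geq2$.

Let $X_z$ be the set of points still unassigned when the round of $z$ begins. Every disc of radius $\rho_z/2$ contains fewer than $h$ points of $X_z$. A disc of radius $2\cdot5^d\rho_z$ can be covered by $\ll1$ such discs, so $\ll h$ points $z'\in X_z$ have $(z,z')\in H(X)$. The set $H(X)$ is symmetric, and any two points satisfy $z'\in X_z$ or $z\in X_{z'}$. Hence $|H(X)|\ll h|X|$.
\end{proof}

Next we pull a disc back through a polynomial, in the spirit of Cartan's lemma.

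\begin{lemma}\label{lem:pull}
Let $p\in\CC[t]$ have degree at most $d$, and let $Z\subseteq\CC$ be a finite set which $p$ maps into a disc $D$. Then $Z$ can be covered by at most $d$ discs $\Delta$, each satisfying $p(3\Delta)\subseteq5^dD$.
\end{lemma}

\begin{proof}
This is clear for constant $p$. Otherwise, let $c$ be the centre of $D$ and write $p(t)-c=\lambda\prod_j(t-\zeta_j)$. Sort the points of $Z$ into at most $d$ groups according to their nearest root, breaking ties arbitrarily. In the group of a root $\zeta$, let $a$ be a point farthest from $\zeta$. The disc $\Delta$ with centre $\zeta$ and radius $|a-\zeta|$ covers the group. For $t\in3\Delta$ and every $j$,
\[
|t-\zeta_j|\leq|t-a|+|a-\zeta_j|\leq4|a-\zeta|+|a-\zeta_j|\leq5|a-\zeta_j|.
\]
Multiplying over $j$ gives $|p(t)-c|\leq5^d|p(a)-c|$.
\end{proof}

The point of the next statement is that $H(X)$ and $H(Y)$ are fixed before $p$ and $q$ are given.

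\begin{proposition}\label{prop:close}
Let $H(X)$ and $H(Y)$ be obtained from Lemma~\ref{lem:greedy} with the same $m$. Let $p,q\in\CC[t]$ have degree at most $d$, and let $A\subseteq\CC$ be a finite set with $p(A)\subseteq X$ and $q(A)\subseteq Y$. Then at least $|A|^2/(2dm)$ pairs $(a,a')\in A^2$ satisfy
\[
(p(a),p(a'))\in H(X)\quad\text{and}\quad(q(a),q(a'))\in H(Y).
\]
\end{proposition}

\begin{proof}
For each disc $D$ used for $X$, apply Lemma~\ref{lem:pull} to $\{a\in A:D_{p(a)}=D\}$. This gives every $a\in A$ a disc $\Delta_p(a)\ni a$, drawn from a list of at most $dm$ discs, with
\[
p(3\Delta_p(a))\subseteq5^dD_{p(a)}.
\]
Define $\Delta_q(a)$ in the same way from $Y$ and $q$. Let $\Delta(a)$ be one of these two discs with the smaller radius. As both contain $a$, we have $\Delta(a)\subseteq3\Delta_p(a)\cap3\Delta_q(a)$.

Suppose $\Delta(a)=\Delta(a')$. Then $a'\in3\Delta_p(a)$, so $|p(a)-p(a')|\leq2\cdot5^d\rho_{p(a)}$. The same holds with $a$ and $a'$ exchanged, so $(p(a),p(a'))\in H(X)$. Likewise $(q(a),q(a'))\in H(Y)$. Since $\Delta(a)$ takes at most $2dm$ values, the Cauchy--Schwarz inequality provides at least $|A|^2/(2dm)$ such pairs.
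\end{proof}

\section{Standard nonexpanding examples}\label{sec:examples}

In this section $K$ is $\RR$ or $\CC$. Following \cite{JRT}, we call $(P,Q)$ an {\bf additive pair} if it is as in Theorem~\ref{thm:pair}(ii), and a {\bf multiplicative pair} if it is as in Theorem~\ref{thm:pair}(iii).

\begin{proposition}\label{prop:examples}
No pair is both additive and multiplicative. If $(P,Q)$ is of either kind and $\varepsilon>0$, then for arbitrarily large $n$ there are $n$-element sets $A,B\subseteq K$ with
\[
\max\{|P(A,B)|,|Q(A,B)|\}<n^{1+\varepsilon}.
\]
If $v=u$, one can take $B=A$.
\end{proposition}

\begin{proof}
In the additive case $R_P$ is a constant multiple of $u'(x)/v'(y)$, which has nonnegative degree in $x$. In the multiplicative case it is a constant multiple of $u'(x)v(y)/(u(x)v'(y))$, which has degree $-1$ in $x$. This proves the first assertion.

For an additive pair, put $\tau_i=\delta_i/\gamma_i$ and
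\[
G_l=\Big\{\sum_{0\leq i,j<l}a_{ij}\tau_1^i\tau_2^j:\ a_{ij}\in\ZZ,\ 0\leq a_{ij}<2^l\Big\}.
\]
Then $G_l+\tau_iG_l\subseteq G_{l+1}$ for $i=1,2$, and $2^l\leq|G_l|\leq2^{l^3}$. As $\log|G_l|$ does not grow exponentially, $|G_{l+1}|<|G_l|^{1+\varepsilon}$ for infinitely many $l$. Each of $u(K)$ and $v(K)$ is $K$ or contains a half-line, so each contains a translate of $G_l$. Choose sets $A$ and $B$ that $u$ and $v$ map bijectively onto these translates. Then $n=|G_l|$, and $P(A,B)$ and $Q(A,B)$ have at most $|G_{l+1}|$ elements each.

For a multiplicative pair, use nonzero dilates of $\{1,2,4,\dots,2^{n-1}\}$ in place of the translates of $G_l$. The two images then have at most $(k_1+l_1)n$ and $(k_2+l_2)n$ elements. In both cases, if $v=u$, we may make the same choice for $A$ and $B$.
\end{proof}

Consequently, whatever the value of $\alpha>0$, at most one alternative holds in each of Theorems~\ref{thm:one}, \ref{thm:pair}, and~\ref{thm:sym}.

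\section{Proof of Theorem~\ref{thm:pair}}\label{sec:main}

We begin with the counting step.

\begin{proposition}\label{prop:count}
Let $K\subseteq\CC$, and suppose that the rational function $R_P(x,y)/R_Q(x,z)$ depends on $x$. Then, for all $n$-element sets $A,B\subseteq K$,
\[
\max\{|P(A,B)|,|Q(A,B)|\}\gg n^{5/4}.
\]
\end{proposition}

\begin{proof}
Expanding the Jacobian determinant $J$ of the map $\Phi$ in \eqref{eq:Phi} gives
\[
J=\partial_2P(x,y)\,\partial_2P(x',y)\,\partial_1Q(x,z)\,\partial_1Q(x',z)
\left(\frac{R_P(x,y)}{R_Q(x,z)}-\frac{R_P(x',y)}{R_Q(x',z)}\right).
\]
So $J$ is a nonzero polynomial, and its degree is at most $4d$.

We may assume $n\geq16d^2$. Put $X=P(A,B)$, $Y=Q(A,B)$, and $N=\max\{|X|,|Y|\}$, and form $H(X)$ and $H(Y)$ with $m=\lfloor n/(16d^2)\rfloor$. Let
\[
T=\{(a,a',b,b')\in A\times A\times B\times B:\ \Phi(a,a',b,b')\in H(X)\times H(Y)\}.
\]
For each $(b,b')\in B^2$, Proposition~\ref{prop:close} with $p(t)=P(t,b)$ and $q(t)=Q(t,b')$ supplies at least $n^2/(2dm)\geq8dn$ points of $T$. Hence $|T|\geq8dn^3$. By Fact~\ref{fact}(i), $J$ vanishes at no more than $4dn^3$ of these points. By Fact~\ref{fact}(ii), $\Phi$ is at most $d^4$-to-one on the others. Therefore
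\[
4dn^3\leq d^4\,|H(X)|\,|H(Y)|\ll N^2(N/n+1)^2.
\]
Thus $N^2/n+N\gg n^{3/2}$, and so $N\gg n^{5/4}$.
\end{proof}

We turn to the algebraic step, which works over any field $K$ of characteristic $0$. Let $r\in K(t)$ be nonzero. Call $r$ {\bf additive} if it is a polynomial; in that case let $u_r$ be the monic polynomial with $u_r'\sim r$ and $u_r(0)=0$. Call $r$ {\bf multiplicative} if $r\sim U'/U$ for some nonconstant $U\in K[t]$; in that case let $u_r$ be a monic such $U$ of least degree. No $r$ is of both types, since $U'/U$ has degree $-1$.

\begin{lemma}\label{lem:power}
If $r$ is multiplicative, then every nonconstant $U\in K[t]$ with $U'/U\sim r$ is a constant multiple of a power of $u_r$.
\end{lemma}

\begin{proof}
Put $u=u_r$ and $e=\deg u$. Write $\deg U=je+i$ with $0\leq i<e$, and let $W=U/u^j$. Then $W'/W$ is a constant multiple of $u'/u$, and the leading terms at infinity show that the constant is $i/e$. Hence $W^e/u^i$ is constant, so $W$ is a polynomial of degree $i$. The minimality of $e$ forces $i=0$.
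\end{proof}

In particular, $u_r$ is unique, and both the type of $r$ and $u_r$ depend only on the $\sim$-class of $r$.

\begin{proposition}\label{prop:form}
Suppose $R_P=r(x)/s(y)$ with $r,s\in K(t)$. Then one of the following holds.
\begin{enumerate}[{\rm (i)}]
\item $r$ and $s$ are additive, and $P=f(\gamma u_r(x)+\delta u_s(y))$ with $\gamma,\delta\in K$ nonzero.
\item $r$ and $s$ are multiplicative, and $P=f(u_r^k(x)u_s^l(y))$ with $k,l$ positive integers.
\end{enumerate}
\end{proposition}

\begin{proof}
The derivations $E_1=r(x)^{-1}\partial_1$ and $E_2=s(y)^{-1}\partial_2$ of $K(x,y)$ commute. Consider the $K$-algebra
\[
\cS=\{F\in K[x,y]:E_1F=E_2F\},
\]
which contains $P$. For $F\in\cS$, write $EF$ for the common value of $E_1F$ and $E_2F$. The first expression has a denominator in $K[x]$ and the second has one in $K[y]$, so $EF$ is a polynomial. As $E_1$ and $E_2$ commute, $EF\in\cS$. Thus $E$ is a derivation of $\cS$, and its kernel is $K$.

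The operator $E_2$ cannot raise the degree in $x$. Therefore
\[
\deg_xP-1-\deg r=\deg_xE_1P=\deg_xE_2P\leq\deg_xP,
\]
so $\deg r\geq-1$. The expansion of $1/r(x)$ at infinity thus has the form $\kappa x+(\text{lower terms})$, where $\kappa\in K$ may be zero. If $F\in\cS$ has $x$-degree at most $j$, the formula $EF=\partial_1F/r(x)$ shows that the polynomial $(E-j\kappa)F$ has $x$-degree less than $j$; for $j=0$ it is zero. It follows that
\begin{equation}\label{eq:kill}
E(E-\kappa)(E-2\kappa)\cdots(E-d\kappa)P=0.
\end{equation}

\emph{Case 1: $\kappa=0$.} By \eqref{eq:kill}, there is a largest $j\geq1$ with $E^jP\neq0$, and $E^jP$ is a constant. We use the usual slice argument for locally nilpotent derivations. The element $w=E^{j-1}P/E^jP$ of $\cS$ satisfies $Ew=1$, that is, $\partial_1w=r(x)$ and $\partial_2w=s(y)$. So $r$ and $s$ are polynomials, and $w=\gamma u_r(x)+\delta u_s(y)+c$ with $\gamma\delta\neq0$. If $F\in\cS$ and $EF=g(w)$ for a polynomial $g$, then $F-G(w)$ is constant, where $G'=g$. Applying this to $E^{j-1}P,\dots,EP,P$ in turn gives $P\in K[w]$, which proves (i).

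\emph{Case 2: $\kappa\neq0$.} The numbers $0,\kappa,\dots,d\kappa$ are distinct, so \eqref{eq:kill} shows that $P$ is a sum of eigenvectors of $E$ in $\cS$. Those with eigenvalue $0$ are constants, so at least one has a nonzero eigenvalue. Let $F$ be any eigenvector with eigenvalue $\lambda\neq0$, so that
\[
\partial_1F=\lambda r(x)F,\qquad\partial_2F=\lambda s(y)F.
\]
Pick $(x_0,y_0)\in K^2$ with $F(x_0,y_0)\neq0$, and put $U(t)=F(t,y_0)$ and $V(t)=F(x_0,t)$. Then $U'/U=\lambda r$ and $V'/V=\lambda s$, so $r$ and $s$ are multiplicative. Write $r=\mu u_r'/u_r$ and $s=\nu u_s'/u_s$ with $\mu,\nu\in K$. Both partial derivatives of $F/(U(x)V(y))$ vanish, so Lemma~\ref{lem:power} gives
\[
F=c\,u_r^{\lambda\mu}(x)\,u_s^{\lambda\nu}(y),
\]
where $c\in K$ and $\lambda\mu,\lambda\nu$ are positive integers. Write $\mu/\nu=k/l$ with $k,l$ coprime positive integers. These do not depend on $F$, and $F$ is a constant multiple of a power of $u_r^k(x)u_s^l(y)$. Summing over the eigenvectors proves (ii).
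\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pair}]
Let $\alpha$ be the implied constant in Proposition~\ref{prop:count}, and suppose that (i) fails for some $A$ and $B$. Then $R_P(x,y)/R_Q(x,z)$ is independent of $x$. Choose $x_0\in K$ such that the rational functions $R_P(x_0,y)$ and $R_Q(x_0,z)$ are defined and nonzero. The function
\[
\frac{R_P(x,y)}{R_P(x_0,y)}=\frac{R_Q(x,z)}{R_Q(x_0,z)}
\]
involves neither $y$ nor $z$; call it $r(x)$. Then, for some $s,\tilde s\in K(t)$,
\begin{equation}\label{eq:sep}
R_P=\frac{r(x)}{s(y)},\qquad R_Q=\frac{r(x)}{\tilde s(y)},\qquad
R_{\hat P}=\frac{s(x)}{r(y)},\qquad R_{\hat Q}=\frac{\tilde s(x)}{r(y)}.
\end{equation}
Since $\hat P(B,A)=P(A,B)$ and $\hat Q(B,A)=Q(A,B)$, Proposition~\ref{prop:count} also shows that $R_{\hat P}(x,y)/R_{\hat Q}(x,z)$ is independent of $x$. This says that $s\sim\tilde s$.

Now apply Proposition~\ref{prop:form} to $P$ and to $Q$. With $u=u_r$ and $v=u_s$, we obtain (ii) if $r$ is additive and (iii) if $r$ is multiplicative. The alternatives are exclusive by Proposition~\ref{prop:examples}.
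\end{proof}

\begin{remark}
Taking $Q=P$ recovers the Elekes--R\'onyai theorem over $\RR$ and $\CC$ with exponent $5/4$. For that special case the longer arguments of \cite{RSS} and \cite{SZ} give better exponents, namely $4/3$ and, for real sets, $3/2$.
\end{remark}

\section{Proofs of Theorems~\ref{thm:one} and~\ref{thm:sym}, and other fields}\label{sec:rest}

\begin{proof}[Proof of Theorem~\ref{thm:sym}]
Suppose that (i) fails for a set $A$. The preceding proof applies with $B=A$, and gives (ii) or (iii) of Theorem~\ref{thm:pair} with $u=u_r$ and $v=u_s$. Since $\hat P(A,A)=P(A,A)$, Proposition~\ref{prop:count} for the pair $(P,\hat P)$ shows that $R_P(x,y)/R_{\hat P}(x,z)$ is independent of $x$. By \eqref{eq:sep}, this says that $r\sim s$. Hence $v=u$. The alternatives are exclusive by Proposition~\ref{prop:examples}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
Take $Q=P$ in Theorem~\ref{thm:sym}. A polynomial satisfying (i) is not symmetrically nonexpanding, while one satisfying (ii) or (iii) is, by Proposition~\ref{prop:examples}.
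\end{proof}

The extension to other fields in \cite{JRT} was obtained by model-theoretic transfer and Galois descent. Here it comes directly from the proof.

\begin{proposition}
Over any field $K$ of characteristic $0$, at least one of the three alternatives holds in each of Theorems~\ref{thm:one}, \ref{thm:pair}, and~\ref{thm:sym}. If $K$ is algebraically closed or real closed, the theorems hold as stated.
\end{proposition}

\begin{proof}
The coefficients of $P$ and $Q$ and the elements of $A\cup B$ generate a field that embeds in $\CC$. So Proposition~\ref{prop:count} holds over $K$, and the rest of Section~\ref{sec:main} was already carried out over $K$. The construction in Proposition~\ref{prop:examples} needs only that the image of a nonconstant polynomial is $K$ or contains a half-line, which is true for algebraically closed and real closed fields.
\end{proof}

\end{document}
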